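# Asymptotic optimality of GRAND packing by level crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stolyar proved that the Greedy Random algorithm GRAND($\mathbf aZ$) is asymptotically optimal for heterogeneous infinite-server systems with general packing constraints. We give a short proof that works entirely in steady state and uses no fluid trajectories. It rests on one fact: each coordinate of a stationary chain crosses each level as often upwards as downwards. The same identity at finite scale also proves optimality with sublinearly many zero-servers, as Stolyar conjectured.

## 1. The model and the theorem

There are finitely many customer types $i$ and server types $s$. Type-$i$ customers arrive in a Poisson stream of rate $\lambda_i r$ and stay for exponential times of rate $\mu_i$, all independently. Put $\rho_i=\lambda_i/\mu_i>0$, normalised so that $\sum_i\rho_i=1$.

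There are infinitely many servers of each type. A *configuration* $k=(k_1,\dots,k_I;s)$ describes a type-$s$ server holding $k_i$ customers of type $i$. The set $\bar K$ of allowed configurations is finite, contains the empty configurations $0^s$, and is closed under removing a customer. Every customer type fits into some empty server. Let $K$ be the set of nonempty configurations, and let $X_k$ count the servers in configuration $k\in K$. Write
$$Y_i=\sum_{k\in K}k_iX_k,\qquad Z=\sum_iY_i,\qquad c_k=\prod_i k_i!,\qquad k\cdot\nu=\sum_i k_i\nu_i .$$

Given parameters $a_s>0$, **GRAND($\mathbf aZ$)** designates $X_{0^s}=\lceil a_sZ\rceil$ empty type-$s$ servers as *zero-servers*. An arriving customer chooses uniformly among the occupied servers and zero-servers into which it fits. If $Z=0$, it takes any suitable empty server.

The $Y_i$ evolve as independent $M/M/\infty$ queues. Hence the chain has a unique stationary law, under which $Y_i$ is Poisson with mean $\rho_ir$ and $Z$ is Poisson with mean $r$. Throughout, $X=(X_k)_{k\in K}$ has this law.

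Fix server costs $\gamma_s>0$. For $k$ of type $s$, write $\gamma_k=\gamma_s$ and $a_k=a_s$. Let
$$\mathcal X=\Big\{x\in\mathbb R_+^K:\ \sum_k k_ix_k=\rho_i\text{ for all }i\Big\}.$$
Every $x\in\mathcal X$ has $\sum_{k\in K}x_k\le1$. Let $\mathcal X^*$ be the set of minimisers of $\sum_k\gamma_kx_k$ on $\mathcal X$. The set $\mathcal H^*$ of optimal dual solutions consists of those $\eta$ that satisfy, for some $x\in\mathcal X$,
$$\eta_i\ge0,\qquad \gamma_k-k\cdot\eta\ge0,\qquad x_k(\gamma_k-k\cdot\eta)=0\qquad\text{for all } i \text{ and } k\in K. \tag{1}$$
Finally, let $x^a$ be the unique minimiser on $\mathcal X$ of the strictly convex function
$$L(x)=\sum_{k\in K}x_k\big(\log(c_kx_k/a_k)-1\big).$$

**Theorem 1** (Stolyar [1, Theorems 2 and 3]).

**(a)** *For fixed $a$, $X/r\Rightarrow x^a$ as $r\to\infty$. Moreover, $x^a_k=(a_k/c_k)\exp(k\cdot\nu^a)$ for a unique vector $\nu^a$.*

**(b)** *If $a_s=\alpha^{\gamma_s}$ and $\alpha\downarrow0$, then $x^a\to\mathcal X^*$ and $\nu^a/\log(1/\alpha)\to\mathcal H^*$.*

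Here convergence to a set means that the distance to it tends to zero.

## 2. Previous work and what is new

Stolyar and Zhong [2] proved Theorem 1 for one server type, and Stolyar [1] extended their argument to several types. This is the only proof I know of; the later paper [4] quotes the result from [2]. For part (a), that proof has five stages:

1. Construct fluid sample paths from functional laws of large numbers, and derive their equations.
2. Bound their coordinates away from zero at positive times.
3. Show that $L$ decreases along them, by coupling arrival and departure flows over pairs of transitions.
4. Deduce that they converge to $x^a$, uniformly in the initial state.
5. Transfer this convergence to the stationary laws.

**The new proof** is Section 3, and it uses no result from those papers. It has no process-level limit, differential equation, convergence in time or interchange of limits. A one-dimensional level-crossing identity, applied to two test functions, forces every limit of the stationary laws to satisfy detailed balance. The argument also produces the product form and an explicit formula for $\nu^a$. That formula gives dual nonnegativity in (b) at once, where [1] needs a separate argument by contradiction.

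The function $L$ and the use of its logarithmic gradient come from [2]. The sign argument is the one in Boltzmann's $H$-theorem, and flux balance across a cut is classical [5]. Taking limits directly in stationary equations is familiar from heavy-traffic theory [6]. Le Boudec [7] avoids global stability of fluid limits for reversible chains; reversibility is not needed here.

**A further result.** For one server type, Stolyar and Zhong [3] proved optimality with $\lceil Z^p\rceil$ zero-servers when $1-1/(8\kappa)<p<1$, where $\kappa=1+\max_k\sum_ik_i$. Stolyar [1, Conjecture 4] conjectured a heterogeneous version for $p$ close to $1$. Section 4 proves the following.

**Theorem 2.** *Let $p<1$, and suppose that $\beta_s:=1-(1-p)\gamma_s>1/2$ for all $s$. If GRAND uses $X_{0^s}=\lceil Z^{\beta_s}\rceil$ zero-servers of type $s$, then $\operatorname{dist}(X/r,\mathcal X^*)\to0$ in probability as $r\to\infty$.*

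When costs are scaled so that the largest is $1$, this gives the conjecture for every $p\in(1/2,1)$, whatever the packing constraints. It therefore also widens the range in [3]. Under other scalings, our threshold for $p$ depends on $\max_s\gamma_s$.

Paper [1] also contains a local stability proposition for a different, finite-server model, which we do not treat.

## 3. Proof of Theorem 1

### Transition rates

An *edge of type $i$* is a pair $e=(j,k)$ in $\bar K$ such that $k$ is $j$ with one type-$i$ customer added. Let $\mathcal E_i$ be the set of these edges. In any formula about an edge $e$, the letters $j,k,i$ denote its tail, head and type.

Arrivals move a server from $j$ to $k$ at rate $V_e$, and departures move one from $k$ to $j$ at rate $W_e$. For $Z>0$,
$$V_e=\lambda_ir\,\frac{X_j}{X_{(i)}},\qquad W_e=\mu_ik_iX_k,\qquad\text{where } X_{(i)}=\sum_{e\in\mathcal E_i}X_j .$$
For $k\in K$, the coordinate $X_k$ jumps up by one at rate $U_k$ and down by one at rate $D_k$, where
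$$U_k=\sum_{e\text{ with head }k}V_e+\sum_{e\text{ with tail }k}W_e,\qquad D_k=\sum_{e\text{ with head }k}W_e+\sum_{e\text{ with tail }k}V_e .$$
The total jump rate is at most $C(r+Z)$, which has finite mean. So the stationary flux out of the set $\{X_k\le n\}$ equals the flux into it:
$$\mathbb E[U_k;\,X_k=n]=\mathbb E[D_k;\,X_k=n+1],\qquad n\ge0. \tag{2}$$

### Part (a)

Since $Y_i/r\to\rho_i$ in probability, the laws of $X/r$ are tight, and every subsequential limit $x$ is a random point of $\mathcal X$. It suffices to show that $x=x^a$ almost surely.

Put $x_{0^s}=a_s$, the limit in probability of $X_{0^s}/r$. Then $x_{(i)}:=\sum_{e\in\mathcal E_i}x_j\ge\min_sa_s>0$. By continuous mapping, $V_e/r$ and $W_e/r$ converge along the subsequence, jointly with $X/r$, to
$$v_e=\lambda_ix_j/x_{(i)},\qquad w_e=\mu_ik_ix_k .$$
Let $u_k$ and $d_k$ be the corresponding limits of $U_k/r$ and $D_k/r$. These formulas give $d_k\le Cx_k$ for a constant $C$ and, since $x\in\mathcal X$,
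$$\sum_{e\in\mathcal E_i}v_e=\lambda_i=\sum_{e\in\mathcal E_i}w_e . \tag{3}$$

**Step 1: level crossing in the limit.** Let $g$ be bounded and continuous. Multiply (2) by $g((n+1)/r)/r$ and sum over $n$. Since $D_k=0$ when $X_k=0$,
$$\mathbb E\Big[\frac{U_k}r\,g\Big(\frac{X_k+1}r\Big)\Big]=\mathbb E\Big[\frac{D_k}r\,g\Big(\frac{X_k}r\Big)\Big].$$
The integrands are bounded in $L^2$, so we may pass to the limit:
$$\mathbb E[u_k\,g(x_k)]=\mathbb E[d_k\,g(x_k)]. \tag{4}$$
Thus the finite measures $\mathbb E[u_k;x_k\in\cdot\,]$ and $\mathbb E[d_k;x_k\in\cdot\,]$ on $[0,1]$ coincide. Consequently (4) holds, with both sides absolutely convergent, for every Borel $g$ such that $d_kg(x_k)$ is integrable.

**Step 2: test with $g=\mathbf 1_{\{0\}}$.** Since $d_k\le Cx_k$, the right side of (4) vanishes. So almost surely $u_k>0$ implies $x_k>0$. On an edge $e=(j,k)$, $x_j>0$ implies $u_k\ge v_e>0$. Induction from $x_{0^s}>0$ shows that almost surely every $x_k$ is positive.

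**Step 3: test with $g(t)=\log(c_kt/a_k)$,** setting $g(0)=0$. This is allowed because $d_k\le Cx_k$ and $t\log t$ is bounded on $(0,1]$. Put
$$h_k=\log(c_kx_k/a_k),\qquad \nu_i=\log(\rho_i/x_{(i)}).$$
Then $h_{0^s}=0$, and on every edge
$$h_k-h_j=\log\frac{k_ix_k}{x_j}=\log\frac{w_e}{v_e}+\nu_i . \tag{5}$$
Sum (4) over $k$ and group the terms by edges. The $\nu_i$ cancel by (3), leaving
$$0=\mathbb E\sum_{k\in K}(u_k-d_k)h_k=\mathbb E\sum_e(v_e-w_e)(h_k-h_j)=\mathbb E\sum_e(v_e-w_e)\log\frac{w_e}{v_e}. \tag{6}$$
Each term of the last sum is negative unless $v_e=w_e$, when it is zero. Hence almost surely $v_e=w_e$ on every edge, and (5) gives $h_k=k\cdot\nu$ for all $k$.

But $h_k=\partial L(x)/\partial x_k$. So for every $x'\in\mathcal X$, convexity gives
$$L(x')-L(x)\ \ge\ \sum_{k\in K}(k\cdot\nu)(x'_k-x_k)=\sum_i\nu_i(\rho_i-\rho_i)=0 .$$
Therefore $x=x^a$ almost surely. The identity $h_k=k\cdot\nu$ is the asserted product form, with
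$$\nu^a_i=\log\big(\rho_i/x^a_{(i)}\big). \tag{7}$$
The one-customer configurations show that $\nu^a$ is unique. ∎

### Part (b)

Let $\alpha<1$, and write $b=\log(1/\alpha)$, $x=x^a$ and $\eta=\nu^a/b$. The product form reads
$$\gamma_k-k\cdot\eta=-\frac{\log(c_kx_k)}b . \tag{8}$$
We have $x_k\le1$ for all $k\in\bar K$, so $x_{(i)}\le|\bar K|$. Hence (7) and (8) give, with $C$ independent of $\alpha$,
$$\eta_i\ge-\frac Cb,\qquad \gamma_k-k\cdot\eta\ge-\frac Cb,\qquad \big|x_k(\gamma_k-k\cdot\eta)\big|\le\frac Cb . \tag{9}$$
The first inequality, and the second for one-customer configurations, keep $\eta$ bounded as $b\to\infty$. Every limit point $(\bar x,\bar\eta)$ of $(x,\eta)$ has $\bar x\in\mathcal X$ and satisfies (1). Thus $\bar\eta\in\mathcal H^*$. Also $\bar x\in\mathcal X^*$, because (1) gives
$$\sum_k\gamma_k\bar x_k=\sum_i\rho_i\bar\eta_i\le\sum_k\gamma_kx'_k\qquad\text{for all }x'\in\mathcal X .$$
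This completes the proof of Theorem 1. ∎

## 4. Sublinearly many zero-servers: proof of Theorem 2

We repeat computation (6) at finite $r\ge2$, keeping track of the errors. The rate formulas and (2) are unchanged. Constants $C$ do not depend on $r$ and may change from line to line.

Let $\beta=\min_s\beta_s>1/2$, and write $\beta_k=\beta_s$ for $k$ of type $s$. Define
$$N_k=X_k+1\ \ (k\in K),\qquad N_{0^s}=r^{\beta_s},\qquad h_k=\log(c_kN_k/r^{\beta_k}),$$
$$P_i=\sum_{e\in\mathcal E_i}N_j,\qquad Q_i=\sum_{e\in\mathcal E_i}k_iN_k,\qquad \nu_i=\log(Q_i/P_i),$$
$$\hat V_e=\lambda_ir\,N_j/P_i,\qquad \hat W_e=\lambda_ir\,k_iN_k/Q_i .$$
Then $h_{0^s}=0$, $P_i\ge\sqrt r$ and $|Q_i-Y_i|\le C$. The analogues of (3) and (5) hold exactly:
$$\sum_{e\in\mathcal E_i}\hat V_e=\sum_{e\in\mathcal E_i}\hat W_e,\qquad h_k-h_j=\log(\hat W_e/\hat V_e)+\nu_i . \tag{10}$$

**Step 1: level crossing.** Multiply (2) by $\log(c_k(n+1)/r^{\beta_k})$ and sum over $n$. The sums converge absolutely because $Z$ is Poisson, and they give
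$$\mathbb E[(D_k-U_k)h_k]=\mathbb E[D_k\log(1+1/X_k);\,X_k\ge1]\le\mathbb E[D_k/X_k;\,X_k\ge1].$$
If $X_k\ge1$, then $Z\ge1$ and $X_{(i)}\ge\sqrt Z$, so $D_k/X_k\le C(1+r/\sqrt{Z+1})$. Since $\mathbb E[1/(Z+1)]\le1/r$, the right side is at most $C\sqrt r$. Summing over $k$ yields
$$\mathbb E\sum_e(W_e-V_e)(h_k-h_j)\le C\sqrt r . \tag{11}$$

**Step 2: replacing the rates.** Let $R=\sqrt r+\sum_i|Y_i-\rho_ir|$. We claim that
$$|W_e-\hat W_e|+|V_e-\hat V_e|\le CR . \tag{12}$$
If $Z=0$, this holds because $R\ge r$. Otherwise,
$$W_e-\hat W_e=\frac{k_iN_k}{Q_i}(\mu_iQ_i-\lambda_ir)-\mu_ik_i,$$
$$V_e-\hat V_e=\frac{\lambda_ir}{P_i}\Big[X_j-N_j+\frac{X_j}{X_{(i)}}\big(P_i-X_{(i)}\big)\Big].$$
The first expression is at most $CR$ in absolute value, since $k_iN_k\le Q_i$. For the second, the inequality $|t^{\beta_s}-1|\le|t-1|$ for $t\ge0$ gives
$$|X_j-N_j|\le1+N_j|Z/r-1|\qquad\text{for every }j\in\bar K .$$
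So the bracket is at most $C+2P_i|Z/r-1|$ in absolute value. As $P_i\ge\sqrt r$, (12) follows.

Next, $\mathbb ER^2\le Cr$ and $|h_k|\le C\log(r+Z)\le C(\log r+Z/r)$. By Cauchy–Schwarz, $\mathbb E[R|h_k|]\le C\sqrt r\log r$. Replacing $V,W$ by $\hat V,\hat W$ in (11) and using (10), we obtain
$$\mathbb E\,\Phi\le C\sqrt r\log r,\qquad\text{where }\ \Phi=\sum_e(\hat W_e-\hat V_e)\log\frac{\hat W_e}{\hat V_e}.$$
Every term of $\Phi$ is nonnegative.

**Step 3: approximate product form.** By Markov's inequality, $\Phi+R\le\sqrt r\log^2r$ with probability tending to one. It therefore suffices to show that $X/r\to\mathcal X^*$ along any deterministic sequence of states satisfying this bound. Along such a sequence,
$$\Phi=o(r^\beta),\qquad Y_i/r\to\rho_i,\qquad P_i\le Cr,\qquad\text{and hence }\ \nu_i\ge-C .$$

Consider an edge $e=(j,k)$ for which $h_j$ is bounded below. Then $\hat V_e\ge N_j/C\ge r^\beta/C$, so the ratio $t=\hat W_e/\hat V_e$ satisfies
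$$(t-1)\log t\le\Phi/\hat V_e\to0 .$$
Thus $t\to1$, and (10) gives $h_k=h_j+\nu_i+o(1)$. In particular, $h_k$ is also bounded below. Induction from $h_{0^s}=0$ yields $h_k=k\cdot\nu+o(1)$ for every $k$.

Put $x_k=N_k/r$ for $k\in K$, $b=(1-p)\log r$ and $\eta=\nu/b$. Then $h_k=\log(c_kx_k)+b\gamma_k$, so (8) holds up to an error $o(1/b)$. Since $x$ is bounded and $\nu_i\ge-C$, the inequalities (9) follow. All limit points of $x$ lie in $\mathcal X$, so the argument after (9) places them in $\mathcal X^*$. Finally, $x-X/r\to0$. ∎

## References

[1] A. L. Stolyar, *Large-scale heterogeneous service systems with general packing constraints*, Advances in Applied Probability 49 (2017). arXiv:1508.07512; statement numbers refer to the arXiv version.

[2] A. L. Stolyar and Y. Zhong, *Asymptotic optimality of a greedy randomized algorithm in a large-scale service system with general packing constraints*, Queueing Systems 79 (2015). arXiv:1306.4991.

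[3] A. L. Stolyar and Y. Zhong, *A service system with packing constraints: Greedy randomized algorithm achieving sublinear in scale optimality gap*, Stochastic Systems 11 (2021), 83–111. arXiv:1511.03241.

[4] A. L. Stolyar, *An infinite server system with packing constraints and ranked servers*, arXiv:2407.01841 (2024).

[5] F. P. Kelly, *Reversibility and Stochastic Networks*, Wiley, 1979, Chapter 1.

[6] A. Braverman, J. G. Dai and M. Miyazawa, *Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach*, Stochastic Systems 7 (2017).

[7] J.-Y. Le Boudec, *The stationary behaviour of fluid limits of reversible processes is concentrated on stationary points*, arXiv:1009.5021 (2010).
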